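\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\EXP}[1]{\mathsf{E}\!\left[#1\right]}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Dg}{\mathcal{D}_\gamma}
\newcommand{\Wc}{\{W(k)\}}
\newcommand{\bW}{\bar W}

\begin{document}
\title{Dimension-Free Convergence Rates for\\ Products of Random Stochastic Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast a product of independent random stochastic matrices produces consensus. For every strongly aperiodic chain, the mean-square consensus time lies between $T$ and $\lceil 3/\gamma\rceil T$, where $T$ is the mixing time of the chain of expected matrices and $\gamma$ is the aperiodicity coefficient. This holds for any number $m$ of agents, finite or infinite, and requires no symmetry, balance or stationarity. For finite $m$, the product itself is within $\varepsilon$ of rank one after $O(\gamma^{-1}T\log(m/\varepsilon))$ steps, an order which is optimal in all four parameters. The proof rests on a time-varying quadratic Lyapunov function, which shows that a one-step variance inequality passes to products of any length with no loss in its constant. We also prove bounds linear in $T$ for Markovian switching, asynchronous updating and push-sum. Finally, for i.i.d.\ strongly aperiodic chains on an infinite network, we classify the invariant laws of bounded opinions and show that consensus occurs exactly when the expected matrix has no non-constant bounded harmonic function.
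\end{abstract}

\section{Introduction}
Repeated averaging is the step through which information spreads in distributed computation \cite{Tsitsiklis,KDG}, distributed optimization \cite{NO,Koloskova} and the coordination of mobile agents \cite{JLM}. The running time of these methods depends on the time that a product of stochastic matrices needs to come close to rank one. For deterministic products, this time has been studied since the work of Dobrushin \cite{Dobrushin}, Hajnal \cite{Hajnal} and Wolfowitz \cite{Wolfowitz}, and there are many tools for estimating it.

Link failures, gossip and asynchrony make the matrices random. It is then natural to ask how much can be read off the \emph{expected} matrices, to which the deterministic tools apply. Tahbaz-Salehi and Jadbabaie \cite{TJ} showed that, for i.i.d.\ matrices with positive diagonals, the expected matrix decides whether consensus is reached. Touri and Nedi\'c \cite{TN11,TN} treated independent matrices whose distribution changes with time. In \cite{TN}, which is our starting point, they proved that a balanced and strongly aperiodic chain converges almost surely, and that the infinite flow graph of the expected chain describes the limit. These theorems concern finitely many agents, and they do not say how long convergence takes.

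Rates in terms of the expected matrix are known mainly under reversibility. For pairwise gossip one has $W^TW=W$, so that the second moment reduces to the first \cite{Boyd,AL}. There are also bounds through the spectral gap of a reversible mean for asynchronous DeGroot dynamics \cite{EPP} and for stochastic exchange models \cite{KQS}. For general directed interactions, the available estimates use the $m^2\times m^2$ matrix $\EXP{W\otimes W}$ \cite{FZ,ICH}, the Lyapunov exponents of the product \cite{GG}, or the decrease of a quadratic function in a single step \cite{TN11,TN}. The first two depend on more than the mean and are hard to estimate on large networks. The third can miss the correct order, as we will see.

In this paper we show that, under strong aperiodicity alone, a random chain reaches consensus as fast as its expected chain, up to a factor that does not depend on the network or its size. Thus every mixing time bound for a deterministic chain is also a bound for all of its strongly aperiodic independent randomizations.

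Our proof starts from the time-varying quadratic Lyapunov function of \cite{TN} and adds to it the square of the weighted mean. Frasca and Hendrickx \cite{FH} used a function of this form, with fixed uniform weights, to bound the variance of the consensus value. The new step is to take as weights a single row of the expected product. This yields a variance inequality that is preserved under multiplication, and so allows us to compare the random and the expected dynamics over a time interval of any length.

Our results are the following: 1) a two-sided, dimension-free comparison of the consensus time with the mixing time of the expected chain, with examples showing that it is optimal; 2) bounds linear in the mixing time for Markovian switching, where independence fails, and for asynchronous updating, where aperiodicity fails; 3) a convergence rate for push-sum on random directed networks; and 4) a necessary and sufficient condition for consensus on infinite networks, together with a description of all invariant laws.

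Section~\ref{sec:setting} states the main theorem, and Section~\ref{sec:dynamics} introduces the dynamics and explains the choice of the mixing time as the parameter. In Section~\ref{sec:class} we define the class $\Dg$ and prove the comparison for it. Section~\ref{sec:aperiodic} shows that this class contains the strongly aperiodic chains and that the bounds are sharp. Sections~\ref{sec:beyond}, \ref{sec:pushsum} and~\ref{sec:harmonic} contain results 2), 3) and 4), and Section~\ref{sec:conclusion} concludes.

\section{Problem Setting}\label{sec:setting}
Let $S$ be a finite or countably infinite set of $m\ge2$ agents. Vectors are indexed by $S$ and are bounded. We write $e$ for the vector of ones and $e_i$ for the $i$th unit vector. Squares of vectors and inequalities between vectors are understood entrywise. Stochastic means row-stochastic, $A_i$ is the $i$th row of $A$, and $\|A\|=\sup_i\|A_i\|_1$.

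We measure the distance of a stochastic matrix from rank one by Dobrushin's coefficient
\[\tau(A)=\frac12\sup_{i,j}\|A_i-A_j\|_1=\sup_{i,j}\ \sup_{v\in[0,1]^S}(A_iv-A_jv).\]
It is convex and submultiplicative, and $|\tau(A)-\tau(B)|\le\|A-B\|$. Moreover, $\osc(Ax)\le\tau(A)\osc(x)$, where $\osc(x)=\sup_ix_i-\inf_ix_i$.

A \emph{chain} is a sequence $\Wc$, $k\geq1$, of random stochastic matrices. Its \emph{expected chain} is $\bW(k)=\EXP{W(k)}$. We put
\[W(k:t)=W(k)\cdots W(t+1),\qquad \bW(k:t)=\bW(k)\cdots\bW(t+1),\]
with empty products equal to $I$. The chain is \emph{independent} if the matrices $W(k)$ are independent; the entries of any one matrix may be arbitrarily dependent. Following \cite{TN}, an independent chain is \emph{strongly aperiodic} with coefficient $\gamma\in(0,1]$ if
\begin{equation}\label{eq:aperiodic}
\EXP{W_{ii}(k)W_{ij}(k)}\ge\gamma\,\EXP{W_{ij}(k)}\qquad\text{for all $i\ne j$ and all $k$.}
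\end{equation}
This holds, for instance, when each agent always gives weight at least $\gamma$ to its own value.

The \emph{mean-square disagreement} between times $t$ and $k$ is
\[D(k:t)=\sup_{i,j}\ \sup_{v\in[0,1]^S}\EXP{\big(W_i(k:t)v-W_j(k:t)v\big)^2}.\]
Moving both suprema inside the expectation gives the larger quantity $\EXP{\tau(W(k:t))^2}$. Our main result bounds both.

\begin{theorem}\label{thm:main}
Let $\Wc$ be an independent chain that is strongly aperiodic with coefficient $\gamma$. For arbitrary times $t=t_0<t_1<\dots<t_r=k$, let
\[\rho=\prod_{s=1}^r\Big(1-\gamma+\gamma\,\tau\big(\bW(t_s:t_{s-1})\big)\Big).\]
Then
\[\tau\big(\bW(k:t)\big)^2\le D(k:t)\le\rho.\]
If $m$ is finite, then also $\EXP{\tau(W(k:t))^2}\le m^2\rho/2$.
\end{theorem}

The proof is completed in Section~\ref{sec:aperiodic}. To express the result in units of time, define the \emph{mixing time} of the expected chain and the \emph{mean-square consensus time} of the random chain by
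\begin{align*}
T&=\inf\{n:\ \tau(\bW(t+n:t))\le 1/2\text{ for all }t\},\\
T_{\rm ms}&=\inf\{n:\ D(t+n:t)\le1/4\text{ for all }t\}.
\end{align*}
The two coincide for a deterministic chain. For an i.i.d.\ chain, $T$ is the usual total variation mixing time of the matrix $\bW$, up to an absolute factor.

\begin{corollary}\label{cor:time}
Under the assumptions of Theorem~\ref{thm:main},
\[T\le T_{\rm ms}\le\lceil3/\gamma\rceil\,T.\]
If $m$ and $T$ are finite, then
\begin{equation}\label{eq:uniform}
\EXP{\tau(W(k:0))^2}\le m^2e^{-\frac\gamma2\lfloor k/T\rfloor},
\end{equation}
and $\limsup_{k\to\infty}\frac1k\ln\tau(W(k:0))\le-\gamma/(4T)$ almost surely.
\end{corollary}
\begin{proof}
Each interval of length $T$ contributes a factor of at most $1-\gamma/2\le e^{-\gamma/2}$ to $\rho$, and any other interval contributes at most $1$. Since $e^{-3/2}<1/4$, this proves the first two claims. The last one follows from \eqref{eq:uniform} by Markov's inequality and the Borel--Cantelli lemma.
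\end{proof}

\section{Dynamic System Perspective}\label{sec:dynamics}
We study the product through the dynamics
\begin{equation}\label{eq:dynamics}
x(s)=W(s)x(s-1),\qquad t<s\le k.
\end{equation}
For a stochastic vector $p$, written as a row or as a column, let
\[\Var_p(x)=\sum_jp_jx_j^2-\Big(\sum_jp_jx_j\Big)^2=\min_{c\in\mathbb R}\sum_jp_j(x_j-c)^2=\frac12\sum_{j,\ell}p_jp_\ell(x_j-x_\ell)^2.\]
The last expression shows that, for every $i$,
\begin{equation}\label{eq:varlower}
\Var_p(x)\ge p_i\sum_jp_j(x_j-x_i)^2.
\end{equation}

Stochastic vectors $\pi(t),\dots,\pi(k)$ form an \emph{absolute probability sequence} \cite{Kolmogorov} for the expected chain if $\pi^T(s)\bW(s)=\pi^T(s-1)$. The quadratic Lyapunov function of \cite{TN} is
\[V_\pi(x,s)=\Var_{\pi(s)}(x).\]
In \cite{TN}, balancedness serves to produce one such sequence that is bounded away from zero. We need no lower bound. We use instead the fact that, on a finite horizon, the terminal vector $\pi(k)$ can be chosen freely.

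\subsection{Why the Mixing Time}
For i.i.d.\ chains, two other quantities may seem to be natural measures of speed: the second eigenvalue of $\bW$, and the decrease of $V_\pi$ that is guaranteed in one step. The following example shows that neither gives the right order.

Let $S=\{-1,1\}^d$ with $d\ge2$, let $b(1),b(2),\dots$ be independent fair signs, and put
\[(W(k)x)(z)=\tfrac12x(z)+\tfrac12x\big(z_2,\dots,z_d,b(k)z_1\big).\]
This chain is doubly stochastic and strongly aperiodic with $\gamma=1/2$. We have $\bW=(I+Q)/2$, where all rows of $Q^d$ are equal. Hence the second eigenvalue of $\bW$ is $1/2$ for every $d$. Expanding $\bW^{2d}$ by the binomial theorem also gives $T\le2d$.

The chain preserves the linear functions $x(z)=\sum_\ell a_\ell z_\ell$, and it acts on their coefficients by
\[a\mapsto\tfrac12a+\tfrac12\big(b(k)a_d,a_1,\dots,a_{d-1}\big).\]
For uniform $\pi$ we have $V_\pi=\|a\|_2^2$. If $a_\ell=\min(\ell,d-\ell)$, then one step removes only a fraction $O(d^{-2})$ of $V_\pi$.

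Now start from $a=(0,\dots,0,1)$. After $2dr$ steps, $a_d$ is a multilinear polynomial in the signs. The coefficient of $b(1)b(2d+1)\cdots b(2d(r-1)+1)$ in it is $\big(4^{-d}\binom{2d-1}{d-1}\big)^r\ge(4\sqrt d)^{-r}$. Distinct monomials are orthonormal. Taking $v(z)=(1+z_d)/2$ and two agents that differ only in the last coordinate, we obtain $D(2dr:0)\ge(16d)^{-r}$.

The exponential decay rate of $D$ is therefore at most $\ln(16d)/(2d)$, and by Theorem~\ref{thm:main} it is at least $1/(8d)$. The eigenvalue suggests a rate of order $1$, while the one-step estimate cannot give more than order $d^{-2}$.

\subsection{The Lyapunov Function along the Expected Dynamics}
For a deterministic matrix, $\tau$ controls the decrease of the variance. This is a known inequality (see \cite{Cohen}), and we include a proof that covers infinite $S$.

\begin{lemma}\label{lem:contraction}
Let $A$ be a stochastic matrix, $p$ a stochastic vector and $q^T=p^TA$. Then $\Var_p(Ax)\le\tau(A)\Var_q(x)$ for every $x$.
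\end{lemma}
\begin{proof}
Let $A^*$ be a stochastic matrix with $q_jA^*_{ji}=p_iA_{ij}$, and put $H=A^*A$. In the weighted inner products we have $\langle y,Hx\rangle_q=\langle Ay,Ax\rangle_p$, so $H$ is a self-adjoint non-negative contraction of $\ell^2(q)$. We may assume that $q^Tx=0$ and $\langle x,x\rangle_q=1$. Jensen's inequality for the spectral measure of $x$ gives
\[\Var_p(Ax)^n=\langle x,Hx\rangle_q^n\le\langle x,H^nx\rangle_q\le\osc(H^nx)\le\tau(A)^n\osc(x).\]
Take $n$th roots and let $n\to\infty$.
\end{proof}

\section{Class $\Dg$}\label{sec:class}
The variance of $x$ under an expected row $\bW_i$ is the sum of two parts. One is $\EXP{\Var_{W_i}(x)}$, which agent $i$ averages out. The other is the variance of the random number $W_ix$, which remains in the system as noise. We ask that the first part be a fixed fraction of the total.

\begin{definition}
A random stochastic matrix $W$ with mean $\bW$ is \emph{$\gamma$-diffusive} if
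\[\EXP{\Var_{W_i}(x)}\ge\gamma\Var_{\bW_i}(x)\qquad\text{for all $i$ and $x$.}\]
A chain adapted to a filtration $\{\F_k\}$ belongs to the \emph{class $\Dg$} if, for each $k$, the matrix $\EXP{W(k)\mid\F_{k-1}}=\bW(k)$ is deterministic and
\begin{equation}\label{eq:diffusive}
\EXP{\Var_{W_i(k)}(x)\mid\F_{k-1}}\ge\gamma\Var_{\bW_i(k)}(x)
\end{equation}
for all $i$ and all bounded $\F_{k-1}$-measurable vectors $x$.
\end{definition}

An independent chain of $\gamma$-diffusive matrices is in $\Dg$. The class also contains chains whose fluctuations depend on the past in an arbitrary way, subject to \eqref{eq:diffusive}.

Throughout this section, $\Wc\in\Dg$, the vectors $x(s)$ follow \eqref{eq:dynamics} from a bounded $\F_t$-measurable vector $x(t)$, and
\[\bar x=\bW(k:t)x(t)=\EXP{x(k)\mid\F_t}.\]

\begin{theorem}\label{thm:lyapunov}
For any absolute probability sequence $\pi(t),\dots,\pi(k)$ of the expected chain, let
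\[U_\pi(x,s)=(\pi^T(s)x)^2+(1-\gamma)V_\pi(x,s)=\gamma(\pi^T(s)x)^2+(1-\gamma)\pi^T(s)x^2.\]
Then $U_\pi(x(s),s)$, $t\le s\le k$, is a supermartingale.
\end{theorem}
\begin{proof}
Fix $s$ and write $W=W(s)$, $x=x(s-1)$, $p=\pi(s)$ and $q=\pi(s-1)$. All expectations are conditional on $\F_{s-1}$. Put
\[a_j=\EXP{(W_jx-\bW_jx)^2},\qquad b_j=\EXP{\Var_{W_j}(x)}=\bW_jx^2-\EXP{(W_jx)^2}.\]
Then $a_j+b_j=\Var_{\bW_j}(x)$, so \eqref{eq:diffusive} says that $\gamma a_j\le(1-\gamma)b_j$. Using $p^T\bW=q^T$ and Jensen's inequality, we have
\begin{align*}
\EXP{(p^TWx)^2}&=(q^Tx)^2+\EXP{\big(p^T(W-\bW)x\big)^2}\le(q^Tx)^2+\sum_jp_ja_j,\\
\EXP{p^T(Wx)^2}&=q^Tx^2-\sum_jp_jb_j.
\end{align*}
Adding these relations with weights $\gamma$ and $1-\gamma$ proves the claim.
\end{proof}

The next consequence is the key to all that follows: a product of any length is diffusive with the same constant as its factors.

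\begin{corollary}\label{cor:closure}
Almost surely,
\begin{equation}\label{eq:closure}
\EXP{x(k)^2\mid\F_t}\le\gamma\,\bar x^2+(1-\gamma)\,\bW(k:t)x(t)^2.
\end{equation}
In particular, a product of independent $\gamma$-diffusive matrices is $\gamma$-diffusive.
\end{corollary}
\begin{proof}
Fix $i$ and apply Theorem~\ref{thm:lyapunov} with $\pi^T(s)=\bW_i(k:s)$. Since $\pi(k)=e_i$, we have $U_\pi(x(k),k)=x_i(k)^2$, while $U_\pi(x(t),t)$ is the $i$th entry of the right side of \eqref{eq:closure}. Subtracting both sides of \eqref{eq:closure} from $\bW(k:t)x(t)^2$ gives the second statement.
\end{proof}

We can now compare the random and the expected dynamics from any initial vector and over any interval.

\begin{theorem}\label{thm:window}
For any absolute probability sequence of the expected chain, let $\Delta=V_\pi(x(t),t)-V_\pi(\bar x,k)$ be the decrease of $V_\pi$ along the expected dynamics. Then, almost surely,
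\[\gamma\Delta\le V_\pi(x(t),t)-\EXP{V_\pi(x(k),k)\mid\F_t}\le\Delta.\]
\end{theorem}
\begin{proof}
The upper bound holds because $V_\pi(\cdot,k)$ is convex. For the lower bound, subtract $\pi^T(t)x(t)$ from every entry of $x(t)$. This changes no value of $V_\pi$, and afterwards $\pi^T(k)\bar x=\pi^T(t)x(t)=0$. Multiplying \eqref{eq:closure} by $\pi^T(k)$ then gives
\[\EXP{V_\pi(x(k),k)\mid\F_t}\le\pi^T(k)\,\EXP{x(k)^2\mid\F_t}\le\gamma V_\pi(\bar x,k)+(1-\gamma)V_\pi(x(t),t).\qedhere\]
\end{proof}

\begin{theorem}\label{thm:class}
The conclusions of Theorem~\ref{thm:main} hold for every chain in $\Dg$.
\end{theorem}
\begin{proof}
The lower bound on $D(k:t)$ follows from Jensen's inequality and $\EXP{W(k:t)}=\bW(k:t)$.

Choose any stochastic vector $\pi(k)$, put $\pi^T(s)=\pi^T(k)\bW(k:s)$, and let $x(t)=v$ be deterministic. On the interval $[t_{s-1},t_s]$, Theorem~\ref{thm:window} and Lemma~\ref{lem:contraction} give
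\[\EXP{V_\pi(x(t_s),t_s)}\le\Big(1-\gamma+\gamma\,\tau\big(\bW(t_s:t_{s-1})\big)\Big)\EXP{V_\pi(x(t_{s-1}),t_{s-1})}.\]
Therefore
\begin{equation}\label{eq:decay}
\EXP{V_\pi(x(k),k)}\le\rho\,V_\pi(v,t).
\end{equation}

First take $\pi(k)=(e_i+e_j)/2$. Then $V_\pi(x(k),k)=(x_i(k)-x_j(k))^2/4$. Since $V_\pi(v,t)\le1/4$ for $v\in[0,1]^S$, we obtain $D(k:t)\le\rho$.

Next let $m$ be finite and take $\pi(k)=e/m$. Write $\Phi=W(k:t)$ and let $\phi$ be the average of the rows of $\Phi$. Apply \eqref{eq:decay} to $v=e_\ell$, for which $V_\pi(v,t)\le\pi_\ell(t)$, and sum over $\ell$. The result is $\EXP{\sum_i\|\Phi_i-\phi\|_2^2}\le m\rho$. It remains to observe that
\[\tau(\Phi)^2\le\frac m4\max_{i,j}\|\Phi_i-\Phi_j\|_2^2\le\frac m2\sum_i\|\Phi_i-\phi\|_2^2.\qedhere\]
\end{proof}

\section{Strongly Aperiodic Chains}\label{sec:aperiodic}
Diffusivity is a condition on each row separately, which makes it easy to verify. The following independent chains belong to $\Dg$.
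\begin{enumerate}
\item \textbf{Strongly Aperiodic Chains.} By \eqref{eq:varlower} and \eqref{eq:aperiodic}, each matrix $W=W(k)$ satisfies
\[\EXP{\Var_{W_i}(x)}\ge\sum_j\EXP{W_{ii}W_{ij}}(x_j-x_i)^2\ge\gamma\sum_j\bW_{ij}(x_j-x_i)^2\ge\gamma\Var_{\bW_i}(x).\]
\item \textbf{Sampling Chains.} Each agent draws $r\ge2$ agents independently from the distribution $\bW_i(k)$ and adopts the mean of their values. Then $\EXP{\Var_{W_i}(x)}=(1-1/r)\Var_{\bW_i}(x)$, so $\gamma=1-1/r$. No diagonal weight is needed.
\item \textbf{Chains with Random Delays.} Each agent gives weight at least $\gamma$ to its own current value and receives the other values with bounded random delays, the weights and delays being independent across time. Stack the current and past values into one vector. Each row of the enlarged matrix is either deterministic or has a diagonal entry of at least $\gamma$, so the enlarged chain is in $\Dg$.
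\end{enumerate}
The first item and Theorem~\ref{thm:class} together prove Theorem~\ref{thm:main}.

\subsection{Optimality of the Bounds}
The lower bound $T\le T_{\rm ms}$ is attained by deterministic chains. The upper bounds give $T_{\rm ms}=O(T/\gamma)$, and $\EXP{\tau^2}\le\varepsilon$ after $O(\gamma^{-1}T\ln(m/\varepsilon))$ steps. Both are attained up to absolute constants.

\begin{theorem}\label{thm:sharp}
For all integers $m\ge2$ and $T\ge1$ and all $\gamma\in(0,1/8]$, there is an i.i.d.\ doubly stochastic chain, strongly aperiodic with coefficient $\gamma$ and with mixing time $T$, such that $D(k:0)\ge\frac12e^{-8\gamma k/T}$ for all $k$. For this chain, $\EXP{\tau(W(k:0))^2}\le\varepsilon<1/2$ implies
\[k\ge\frac{T}{8\gamma}\max\{\log_4m,\ \ln(1/\varepsilon)\}.\]
\end{theorem}
\begin{proof}
Put $p=(1-2^{-1/T})/(1-2\gamma)$, so that $p\le1/T$, and let $\Pi$ be a uniformly random permutation matrix. Let $W$ equal $I$, $\Pi$ or $(I+\Pi)/2$ with probabilities $1-p$, $(1-4\gamma)p$ and $4\gamma p$. For $i\ne j$ we have $\EXP{W_{ii}W_{ij}}=\gamma p/m$ and $\bW_{ij}=(1-2\gamma)p/m$. Hence \eqref{eq:aperiodic} holds and $\tau(\bW^n)=2^{-n/T}$.

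Let $Z$ be the number of factors of the third kind in $W(k:0)$. Then $\EXP Z\le4\gamma k/T$ and $\Pr(Z=0)\ge e^{-8\gamma k/T}$. Given $Z=0$, the law of the product is a mixture of the identity and a uniform permutation. Take $v\in\{0,1\}^S$ with $\lfloor m/2\rfloor$ ones, and $i,j$ with $v_i\ne v_j$. Given $Z=0$, these two agents differ by $1$ at time $k$ with probability at least $1/2$. This proves the bound on $D$.

Each row and each column of $W(k:0)$ has at most $2^Z$ positive entries. If $4^Z<m$, two rows must therefore have disjoint supports, and $\tau(W(k:0))=1$. This event has probability at least $e^{-8\gamma k/T}$. By Markov's inequality, its probability is also at least $1/2$ when $k\le T\log_4m/(8\gamma)$.
\end{proof}

\section{Markovian and Asynchronous Chains}\label{sec:beyond}
We now consider two standard models outside the scope of Theorem~\ref{thm:main}. In this section $m$ is finite, and $c,C,C_1$ denote positive absolute constants. We need the following standard form of the zero--two law (cf.\ \cite{OS}), which holds for infinite $S$ as well.

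\begin{lemma}\label{lem:lazy}
If $P$ is stochastic and $P_{ii}\ge a>0$ for all $i$, then $\|P^{n+1}-P^n\|\le(a(n+1))^{-1/2}$.
\end{lemma}
\begin{proof}
We may assume $a<1$. Write $P=aI+(1-a)Q$ with $Q$ stochastic. Then $P^n=\sum_jb_n(j)Q^j$, where $b_n(j)=\binom nj(1-a)^ja^{n-j}$. Since $b_n(j)/b_{n+1}(j)=(n+1-j)/(a(n+1))$, we have
\[\sum_j|b_n(j)-b_{n+1}(j)|=\EXP{\Big|\frac{Z}{a(n+1)}-1\Big|},\]
where $Z$ is binomial with parameters $n+1$ and $a$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Markovian Switching}
Let $\{\theta(k)\}$ be a stationary Markov chain on a finite set, with marginal law $\nu>0$ and transition matrix $K$. We assume the Doeblin condition $K_{ab}\ge\beta\nu_b$ for all $a,b$, where $0<\beta<1$. A condition of this type, and the regeneration it provides, are also used for Markovian push-sum in \cite{GK}. Let $W(k)=M(\theta(k))$, where each $M(a)$ is stochastic with diagonal entries at least $\gamma$. The expected product now takes the place of the product of expectations.

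\begin{theorem}\label{thm:markov}
If $\tau(\EXP{W(n:0)})\le1/2$ for all $n\ge T$, where $T$ is a positive integer, then
\[\EXP{\tau(W(k:0))^2}\le m^2\exp\Big(-\frac{c\,\gamma^2\beta^3k}{T+1/\beta}\Big).\]
\end{theorem}

Conversely, if $\EXP{\tau(W(k:0))^2}\le1/4$, then the hypothesis holds with $T=k$, because $\tau$ is convex and submultiplicative. For fixed $\beta$ and $\gamma$, the first moments thus determine the convergence time up to a factor $O(\ln m)$.

\begin{proof}
The time reversal $\theta^*$ of $\theta$ satisfies the same Doeblin condition, and $W(n:0)$ has the law of $\Phi_n=M(\theta^*_1)\cdots M(\theta^*_n)$. Generate $\theta^*$ as follows. After each step, toss an independent coin with success probability $\beta$. On success, restart from $\nu$; otherwise, move according to the residual kernel. The successes cut the product into i.i.d.\ blocks $B_1,B_2,\dots$. A block has the form $B=M(\eta_1)\cdots M(\eta_N)$, where $\eta$ is the residual chain and $N$ is independent of $\eta$, with $\Pr(N=n)=\beta(1-\beta)^{n-1}$. Let $P=\EXP B$.

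\emph{Step 1: $B$ is $(\gamma\beta^2/4)$-diffusive.} Given $\eta$, let $Y_0=i,Y_1,\dots$ be a Markov chain with transition matrices $M(\eta_n)$, independent of $N$. Put $\delta_n=x_{Y_n}-x_{Y_{n-1}}$ for $n\ge1$ and $\delta_n=0$ otherwise. The row $B_i$ is the law of $Y_N$ given $\eta$ and $N$. Conditioning further on $Y_{N-1}$ and using \eqref{eq:varlower}, we get
\[\EXP{\Var_{B_i}(x)}\ge\gamma\,\EXP{\delta_N^2}.\]
On the other hand, $x_{Y_N}-x_i=\sum_{s\ge0}\delta_{N-s}$ and $\EXP{\delta_{N-s}^2}=(1-\beta)^s\,\EXP{\delta_N^2}$. Minkowski's inequality gives
\[\Var_{P_i}(x)\le\EXP{(x_{Y_N}-x_i)^2}\le\big(1-\sqrt{1-\beta}\big)^{-2}\EXP{\delta_N^2}\le4\beta^{-2}\,\EXP{\delta_N^2}.\]

\emph{Step 2: $P$ mixes quickly.} Let $n_0=T+\lceil3/\beta\rceil$, and let $R\le n_0$ be the index of the block containing step $n_0$. Let $L$ be the total length of the first $R-1$ blocks. The event $\{L=n\}$ depends only on the coins tossed after steps $n,\dots,n_0-1$. It is therefore independent of $\Phi_n$, and given this event, $B_R$ is independent of $\Phi_n$. Hence
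\[\EXP{B_1\cdots B_R\mid L=n}=\EXP{\Phi_n}\EXP{B_R\mid L=n}.\]
Since $\Pr(L<T)=(1-\beta)^{n_0-T}<1/8$, convexity yields $\tau(\EXP{B_1\cdots B_R})\le5/8$.

As $R$ is a stopping time for the blocks, $P^r=\EXP{B_1\cdots B_RP^{r-R}}$ for $r> n_0$. Let $R_0$ be an integer nearest to $\EXP R$. Because $R-1$ is binomial with parameters $n_0-1$ and $\beta$, we have $\EXP{|R-R_0|}\le2\sqrt{\beta n_0}$. Also $P_{ii}\ge\beta\gamma$, so Lemma~\ref{lem:lazy} gives
\[\big\|P^r-\EXP{B_1\cdots B_R}P^{r-R_0}\big\|\le\frac{2\sqrt{\beta n_0}}{\sqrt{\beta\gamma(r-n_0)}}.\]
For $r=n_0+\lceil256n_0/\gamma\rceil$ the right side is at most $1/8$, and so $\tau(P^r)\le3/4$.

\emph{Step 3.} The order of i.i.d.\ factors does not affect the law of their product. By Theorem~\ref{thm:class},
\[\EXP{\tau(B_1\cdots B_{qr})^2}\le\tfrac12m^2e^{-q\gamma\beta^2/16}.\]
Take $q=\lfloor\beta k/(2r)\rfloor$. By Chernoff's bound, $\Phi_k$ contains at least $qr$ complete blocks except with probability at most $e^{-\beta k/8}$. Adding the two bounds and using $r\le C(T+1/\beta)/\gamma$ completes the proof.
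\end{proof}

\subsection{Asynchronous Updating}
Let $P$ be an arbitrary stochastic matrix. Each agent has an independent Poisson clock of rate one, and when the clock of $i$ rings, $x_i$ is replaced by $P_ix$. This is the asynchronous DeGroot dynamics, for which Elboim, Peres and Peretz \cite{EPP} proved polynomial consensus times on undirected graphs and Eulerian digraphs. Let $\Phi(t)$ be the product of the updates up to time $t$, so that $\EXP{\Phi(t)}=e^{t(P-I)}$. The updates need not be diffusive. However, only their timing is random, and this permits a coupling argument.

\begin{theorem}\label{thm:async}
If $T\ge1$ and $\tau(e^{T(P-I)})\le1/2$, then
\[g(t):=\max_{i,j}\EXP{\tfrac12\|\Phi_i(t)-\Phi_j(t)\|_1}\le2e^{-ct/T}.\]
Consequently, $\tau(e^{t(P-I)})\le\EXP{\tau(\Phi(t))}\le m^2e^{-ct/T}$.
\end{theorem}
\begin{proof}
Reversing the clocks on $[0,t]$ preserves their law. We may thus regard $\Phi_i(t)$ as the law, given the clocks, of a walker that starts at $i$ and makes a $P$-step whenever the clock at its position rings. In this representation $\|\Phi_i(t)-\Phi_j(t)\|_1$ is non-increasing in $t$. Coupling two rows optimally at time $s$ and using the independence of the later rings gives $g(s+t)\le g(s)g(t)$. It suffices to prove $g(CT)\le7/8$.

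Fix $i$ and $j$. The $i$th row of $e^{T(P-I)}$ is the law of $\xi_N$, where $\xi$ is a $P$-chain started at $i$ and $N$ is an independent Poisson variable of mean $T$. Define $(\xi',N')$ in the same way for $j$. By the hypothesis, the two pairs can be coupled so that the event
\[G=\{\xi_{N+s}=\xi'_{N'+s}\text{ for all }s\ge0\}\]
has probability at least $1/2$. Take this coupling independent of the clocks. Let the two walkers follow the paths $\xi$ and $\xi'$, and let $n(t)$ and $n'(t)$ count their steps. Given the clocks, their positions have laws $\Phi_i(t)$ and $\Phi_j(t)$.

Given $(\xi,N,\xi',N')$, each of $n$ and $n'$ is a Poisson process of rate one. The lag
\[\Lambda(t)=(n(t)-N)-(n'(t)-N')\]
is constant while the walkers are at the same agent, and otherwise moves as a simple random walk with jump rate two. Let $t_1=40T$. By Chebyshev's inequality, $n(t_1)\ge N$ and $n'(t_1)\ge N'$ except with probability at most $1/16$. If this happens and $G$ occurs, the walkers stay together forever once $\Lambda$ vanishes at or after $t_1$. Their total time apart after $t_1$ is then at most the time a simple random walk needs to reach $0$ from $\Lambda(t_1)$.

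We have $\EXP{\Lambda(t_1)^2}\le2t_1+\EXP{(N-N')^2}\le84T$. By the reflection principle, this hitting time exceeds $C_1T$ with probability at most $3/16$, for a suitable $C_1$. Thus, with probability at least $1/4$, the walkers are together for at least half of the interval $[t_1,t_1+2C_1T]$. At some deterministic time in this interval they are therefore together with probability at least $1/8$. This gives $g(t_1+2C_1T)\le7/8$.

The last statement of the theorem follows from the convexity of $\tau$ and a sum over pairs of agents.
\end{proof}

\section{Connection to Distributed Computation}\label{sec:pushsum}
For a doubly stochastic chain in $\Dg$, Theorem~\ref{thm:window} with $\pi=e/m$ shows that the expected squared distance to the average contracts over $[t,k]$ by the factor $1-\gamma(1-\sigma^2)$, where $\sigma$ is the second singular value of $\bW(k:t)$. A contraction of this form is the assumption on the network in the analysis of decentralized stochastic gradient descent in \cite{Koloskova}. For chains in $\Dg$, it can now be verified from the expected matrices.

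On directed networks, averages are usually computed by push-sum \cite{KDG}. Starting from $y(0)=v\in[0,1]^S$ and $w(0)=e$, the agents update
\[y^T(k)=y^T(k-1)W(k),\qquad w^T(k)=w^T(k-1)W(k),\]
and agent $j$ estimates $\bar v=e^Tv/m$ by $z_j(k)=y_j(k)/w_j(k)$. The bounds of \cite{ICH,GG} on the error involve second moments or Lyapunov exponents. The following one involves only the mean.

\begin{corollary}\label{cor:pushsum}
Let $m$ be finite and let $\Wc$ be i.i.d., with $W_{ii}(k)\ge\gamma$ almost surely. If $\bW$ is irreducible with mixing time $T$, then
\[\EXP{\sum_j\frac{w_j(k)}m\,|z_j(k)-\bar v|}\le m\,e^{-\frac\gamma4\lfloor k/T\rfloor},\]
and almost surely $\limsup_{k\to\infty}\frac1k\ln\max_j|z_j(k)-\bar v|\le-\gamma/(4T)$.
\end{corollary}
\begin{proof}
The product $\Phi=W(1)\cdots W(k)$ has the law of $W(k:0)$. Since the entries of $v-\bar ve$ sum to zero,
\[\sum_jw_j(k)|z_j(k)-\bar v|=\|(v-\bar ve)^T\Phi\|_1\le m\,\tau(\Phi).\]
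The first claim now follows from \eqref{eq:uniform}. By the Borel--Cantelli lemma, the second will follow once we show that $\min_jw_j(k)$ does not decay exponentially.

Choose a closed walk through all agents along edges with $\bW_{ij}>0$, and traverse it twice. With positive probability, successive matrices are positive on its successive edges. As the diagonals are positive, their product is then a positive matrix. So there are $L$ and $\delta>0$ such that a product of $L$ consecutive matrices has all entries at least $\delta$ with probability at least $\delta$. Almost surely, for all large $k$, such a block ends within the $\sqrt k$ steps before time $k$. At its end $w\ge\delta e$, and hence $w(k)\ge\delta\gamma^{\sqrt k}e$.
\end{proof}

For example, suppose that each node of a strongly connected digraph keeps half of its mass and sends half to a uniformly chosen out-neighbor. Then the weighted error falls below $\varepsilon$ in $O(T\ln(m/\varepsilon))$ rounds, where $T$ is the mixing time of the lazy random walk on the digraph.

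\section{Connection to Harmonic Functions}\label{sec:harmonic}
On an infinite network such as $\mathbb Z^d$ the mixing time is usually infinite, but Corollary~\ref{cor:closure} still determines the long-run behavior. Let $\Wc$ be i.i.d.\ and strongly aperiodic, and extend it to all $k\in\mathbb Z$. The dynamics \eqref{eq:dynamics} is a Markov process on $X=[0,1]^S$, which is compact in the product topology. Let
\[\mathcal H=\{h\in X:\ \bW h=h\}\]
be the set of harmonic functions of $\bW$ with values in $[0,1]$. For $h\in\mathcal H$, the entries of $W(k:k-n)h$ are bounded martingales in $n$. Hence
\[Z_h(k)=\lim_{n\to\infty}W(k:k-n)h\]
exists almost surely, has mean $h$, and satisfies $Z_h(k)=W(k)Z_h(k-1)$. Its law $\nu_h$ is therefore invariant for the dynamics.

The next theorem says that there are essentially no other invariant laws. It is modeled on the classical descriptions of the invariant measures of the voter model and the symmetric exclusion process \cite{HL,Liggett}; see \cite{LS} for smoothing processes on $\mathbb Z^d$. Here no spatial homogeneity, symmetry, or independence between agents is assumed.

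\begin{theorem}\label{thm:harmonic}
Let $\Wc$ be an i.i.d.\ strongly aperiodic chain on a countable set $S$.
\begin{enumerate}
\item[(a)] The map $\mu\mapsto\int\nu_h\,\mu(dh)$ is a bijection from the probability measures on $\mathcal H$ onto the invariant laws on $X$.
\item[(b)] If $v_n\in X$ and $k_n\to\infty$, every weak limit point of the laws of $W(k_n:0)v_n$ is invariant.
\item[(c)] We have $x_i(k)-x_j(k)\to0$ in probability for all $i,j$ and all $x(0)\in X$ if and only if every bounded solution of $\bW h=h$ is constant. In that case, for each pair $i,j$, the convergence holds in mean square, uniformly in $x(0)\in X$.
\end{enumerate}
\end{theorem}

All three parts follow from a description of the trajectories that have been running since time $-\infty$.

\begin{lemma}\label{lem:entire}
Let $\lambda_k$, $k\le0$, be laws on $X$ such that one step of the dynamics carries $\lambda_{k-1}$ to $\lambda_k$. Then $\lambda_0=\int\nu_h\,\mu(dh)$ for some probability measure $\mu$ on $\mathcal H$.
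\end{lemma}
\begin{proof}
By Kolmogorov's extension theorem, there is a process $(x(k),W(k))_{k\le0}$ such that $x(k)$ has law $\lambda_k$, $x(k)=W(k)x(k-1)$, and $W(k)$ is independent of $\F_{k-1}=\sigma(x(s),W(s):s\le k-1)$. By reverse martingale convergence,
\[\EXP{x(k)\mid\F_r}=\bW^{k-r}x(r)\]
converges entrywise and almost surely as $r\to-\infty$. Summing \eqref{eq:aperiodic} over $j\ne i$ gives $\bW_{ii}\ge\gamma/(1+\gamma)$. Lemma~\ref{lem:lazy} therefore shows that the limit, which we call $h$, does not depend on $k$. By dominated convergence, $h\in\mathcal H$. Since $h$ is measurable with respect to $\bigcap_r\F_r$, it is independent of the whole chain $\Wc$.

Fix $i$. For $s\le0$, let $\pi^T(s)$ be the $i$th row of $\bW^{|s|}$, and put $u(s)=\EXP{\pi^T(s)x(s)^2}$. By Jensen's inequality, $u(s)$ increases to a limit $u_*\le1$ as $s\to-\infty$. For $r<s$, inequality \eqref{eq:closure} can be rearranged to give
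\[\gamma\,\EXP{\big(x(s)-\bW^{s-r}x(r)\big)^2}\le(1-\gamma)\,\EXP{\bW^{s-r}x(r)^2-x(s)^2}.\]
Multiply by $\pi^T(s)$ and let $r\to-\infty$. We obtain
\[\gamma\,\EXP{\pi^T(s)(x(s)-h)^2}\le(1-\gamma)(u_*-u(s)).\]
The matrix $W(0:s)$ is independent of $x(s)-h$, so Jensen's inequality gives
\[\EXP{\big(x_i(0)-W_i(0:s)h\big)^2}\le\EXP{\pi^T(s)(x(s)-h)^2}\longrightarrow0\qquad\text{as }s\to-\infty.\]
Thus $x(0)=Z_h(0)$ almost surely, and we may take $\mu$ to be the law of $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harmonic}]
(a) Lemma~\ref{lem:entire}, applied to a constant sequence of laws, shows that the map is onto. For a fixed $h\in\mathcal H$, reverse martingale convergence and Kolmogorov's zero--one law give
\[\bW^nZ_h(-n)=\EXP{Z_h(0)\mid W(s),\ s\le-n}\longrightarrow h\qquad\text{almost surely.}\]
Hence, if $x$ has law $\int\nu_h\,\mu(dh)$, the law of $\bW^nx$ tends to $\mu$. So the map is one-to-one.

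(b) Start from a subsequence that realizes the limit point. By compactness and a diagonal argument, we can refine it so that the law of $W(k_n+k:0)v_n$ converges to some $\lambda_k$ for every $k\le0$. Each stochastic matrix acts continuously on $X$, by dominated convergence. The laws $\lambda_k$ therefore satisfy the hypothesis of Lemma~\ref{lem:entire}, and $\lambda_0$ is invariant.

(c) If $\mathcal H$ consists of constants, then by (a) and (b) all limit points are concentrated on constant vectors. Since $(x_i-x_j)^2$ is continuous on $X$ and the vectors $v_n$ in (b) are arbitrary, $\sup_{x(0)\in X}\EXP{(x_i(k)-x_j(k))^2}\to0$. Conversely, a non-constant bounded harmonic function can be shifted and scaled to some $h\in\mathcal H$ with $h_i\ne h_j$. Starting from $x(0)=h$, the bounded variable $x_i(k)-x_j(k)$ has mean $h_i-h_j$ for every $k$, so it cannot tend to zero in probability.
\end{proof}

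For finite $S$, the condition in (c) says that $1$ is a simple eigenvalue of $\bW$, which is the criterion of \cite{TJ}. For infinite $S$, it holds whenever $\bW$ is irreducible and recurrent, or is the transition matrix of an irreducible translation-invariant random walk on $\mathbb Z^d$. Aperiodicity cannot simply be dropped, as the voter model on $\mathbb Z^3$ shows \cite{HL}.

\section{Conclusion}\label{sec:conclusion}
We have shown that an independent strongly aperiodic chain reaches mean-square consensus in the mixing time of its expected chain, up to a factor of order $1/\gamma$, whatever the number of agents. Convergence of the whole product costs a further factor $\ln m$, and both factors are needed in general. The reason is that diffusive matrices are closed under independent products. The same fact gave rates for Markovian switching and push-sum, and identified the equilibria of random averaging on infinite networks.

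Two questions remain open. We do not know the optimal dependence on $\beta$ and $\gamma$ in Theorem~\ref{thm:markov}. It would also be interesting to find one condition that explains both Theorem~\ref{thm:main} and Theorem~\ref{thm:async}.

\end{document}
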